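# The Mordell–Weil sieve and the Brauer–Manin obstruction beyond rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poonen showed, under a smoothness conjecture, that the Mordell–Weil sieve succeeds almost surely when a curve is replaced by random sets. We prove that the sieve, run modulo prime powers, succeeds for the actual curve whenever its Jacobian has the square of a rank one elliptic curve $E$ as an isogeny factor. If $Ш(E)$ is finite, the Brauer–Manin set of such a curve equals its set of rational points. Both results follow from a local–global principle for all subvarieties of powers of $E$. We also weaken the hypothesis of Poonen's theorem for all curves, and remove it for several classes of curves with no restriction on the rank of the Jacobian.

## 1. Introduction

Let $k$ be a number field. Curves are smooth, projective and geometrically integral. For a finite place $v$ put $q_v=\#\mathbb F_v$. "Almost all" means all but finitely many.

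For an abelian variety $A/k$ let $\widehat{A(k)}=A(k)\otimes\widehat{\mathbb Z}$. An element $x\in\widehat{A(k)}$ has an image $x_v\in A(k_v)$ at each finite place, and a reduction $\bar x_v\in A(\mathbb F_v)$ at each good place. Let $X\subset A$ be a closed subvariety, possibly reducible. We say that $x$ lies

* *locally on $X$* if $x_v\in X(k_v)$ for almost all $v$;
* *residually on $X$* if $\bar x_v\in X(\mathbb F_v)$ for almost all $v$.

These notions do not depend on integral models. They are compatible with translations, homomorphisms and finite intersections.

### Previously known results

Let $C/k$ be a curve of genus $g\ge2$ with Jacobian $J$. Whenever we write $C\subset J$, the embedding is given by a $k$-rational divisor class of degree one.

Poonen [Po, Conjecture 5.1] conjectured that if $C(k)=\emptyset$, then $J(k)$ and $\prod_{v\in S}C(\mathbb F_v)$ have disjoint images in $\prod_{v\in S}J(\mathbb F_v)$ for some finite set $S$ of good places. Following questions of Scharaschkin and Skorobogatov, Stoll [St] conjectured that always
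$$C(\mathbb A_k)^{\rm Br}_\bullet=C(k).\tag{BM}$$
The bullet means that the archimedean factors are replaced by their sets of connected components.

**The random model.** The main theorem of [Po], Theorem 7.2, proves Poonen's conjecture with probability one when the sets $C(\mathbb F_v)$ are replaced by independent random subsets of $J(\mathbb F_v)$ of the same sizes. It assumes that for every $u\in(0,1)$, the order $\#J(\mathbb F_v)$ is $B^u$-smooth for a positive proportion of the $v$ with $q_v\le B$, for arbitrarily large $B$. Creutz, Viray and Voloch [CVV] proved a prime-to-$d$ variant under the same assumption. They also showed that the prediction of that variant can fail for actual curves.

**Actual curves.** Scharaschkin [Sc] treated the case where $J(k)$ and $Ш(J)$ are finite. Stoll [St, Theorem 8.6] proved (BM) when $J$ has a nonzero quotient $A$ of **rank zero** with $Ш(A)_{\rm div}=0$. To my knowledge this is still the best general criterion over number fields. Apart from it, the Brauer–Manin set has been shown to be empty for many curves [BS, BGW].

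**Subvarieties of abelian varieties.** The analogous local–global principle is known for finite subschemes [St] and for cosets (see [Cr]). Over global function fields it is known in great generality [PV, CV, Cr]. Over number fields, Creutz [Cr] describes the underlying adelic Mordell–Lang conjecture as wide open.

### New results

Say that an elliptic curve $E/k$ has *small rank* if $E(k)\otimes\mathbb Q$ has dimension at most one over $\operatorname{End}_k(E)\otimes\mathbb Q$. This means rank at most $1$, or rank at most $2$ if $E$ has complex multiplication defined over $k$.

**Theorem 1.** *Suppose that $E^2$ is a $k$-isogeny factor of $J$, where $E$ has small rank.*

*(a) If $C\subset J$, then every $x\in\widehat{J(k)}$ lying locally on $C$ belongs to $C(k)$. In particular, if $C(k)=\emptyset$, then $J(k)$ and $C(\mathcal O_k/\mathfrak a)$ have disjoint images in $J(\mathcal O_k/\mathfrak a)$ for some nonzero ideal $\mathfrak a$. One can take $\mathfrak a$ prime to any given finite set of places containing the bad ones.*

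*(b) If $Ш(E)_{\rm div}=0$, then $C(\mathbb A_k)_\bullet^{\rm Br}=C(k)$.*

*(c) If the abc conjecture holds for $k$, then (a) holds with "residually" in place of "locally", and with $\mathfrak a$ squarefree.*

Part (a) is unconditional and involves no randomness. It gives Poonen's conjecture for these curves with prime-power moduli allowed, and part (c) gives its literal form. Nothing is assumed about the other factors of $J$.

By modularity and the theorems of Gross–Zagier and Kolyvagin, part (b) has the following unconditional consequence.

**Corollary.** *(BM) holds for every curve over $\mathbb Q$ whose Jacobian has an isogeny factor $E^2$ with $E/\mathbb Q$ of analytic rank one.*

Theorem 1 rests on the next result. It answers the $v$-adic form of [Po, Question 7.4] for a class of abelian varieties of arbitrary dimension, including ones with Zariski dense rational points.

**Theorem 2.** *Let $A/k$ be isogenous to $E^s\times A_0$, where $E$ has small rank and $A_0(k)$ is finite. Let $X\subset A$ be any closed subvariety. Then every $x\in\widehat{A(k)}$ lying locally on $X$ is in the closure of $X(k)$. If the abc conjecture holds for $k$, it suffices that $x$ lie residually on $X$.*

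Finally, we strengthen Poonen's theorem within its own model.

**Theorem 3.** *Let $C\subset J$ have genus $g\ge2$. For good $v$, let $\mathcal C_v\subset J(\mathbb F_v)$ be independent uniformly random subsets of size $\#C(\mathbb F_v)$. Assume one of the following.*

1. *For some nonzero quotient $A$ of $J$ and some $u\in(0,1)$, the number of $v$ with $q_v\le B$ and $\#A(\mathbb F_v)$ being $B^u$-smooth is not $O(B^u)$.*
2. *$J_{\bar k}$ has a quotient that is a product of two elliptic curves.*
3. *$J_{\bar k}$ has a nonzero quotient of CM type.*
4. *$J$ has an elliptic quotient of rank at most one.*

*Then with probability one there is a finite set $S$ such that $J(k)$ and $\prod_{v\in S}\mathcal C_v$ have disjoint images in $\prod_{v\in S}J(\mathbb F_v)$.*

*In case 2, suppose instead that each $\mathcal C_v$ is conditioned to contain the reduction of $C(k)$. Then with probability one,*
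$$\{x\in\widehat{J(k)}:\ \bar x_v\in\mathcal C_v\text{ for almost all }v\}=C(k).$$

Case 1 contains [Po, Theorem 7.2], whose hypothesis gives $\gg B/\log B$ such places for $A=J$. Cases 2–4 need no conjecture. For example, case 2 covers every genus two curve whose Jacobian is not geometrically simple. The last assertion is the refined heuristic of [Po, Remark 7.3], for the whole profinite completion of $J(k)$.

For general curves, both (BM) and the unconditional form of Poonen's theorem remain open.

### Method and credit

We work modulo the denominator of $nP$, where $P\in E(k)$ has infinite order. Dirichlet approximation replaces a residue class that survives the sieve by $m^2$ algebraic points, each of height at most $\varepsilon^2n^2/m^2$. The product formula then forces one of them to lie on $X$.

The plan of combining such moduli with Dirichlet approximation is modelled on the proof by Bartolome, Bilu and Luca [BBL] of the rank one case of Skolem's conjecture on exponential equations. The hypothesis of Theorem 1 is a case of the Dem'janenko–Manin condition for finiteness of $C(k)$. The proof of Theorem 3 builds on Poonen's union bound.

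## 2. From congruences to points

Heights are absolute and logarithmic. For a nonzero integral ideal $\mathfrak b$ of a number field $L$, put
$$\deg\mathfrak b=\frac{\log N\mathfrak b}{[L:\mathbb Q]}.$$
This is additive in $\mathfrak b$ and is unchanged by extending $L$.

Fix an elliptic curve $E/k$, a point $P\in E(k)$ of infinite order, an abelian variety $A/k$ and a closed subvariety $X\subset A$. Put $\Lambda=\operatorname{Hom}_k(E,A)$, a free abelian group of finite rank. Embed $A$ in $\mathbb P^N$ by a symmetric very ample line bundle, with canonical height $\hat h_A$. Fix finitely many homogeneous forms $f_i$ over $\mathcal O_k$ that define $X$ in $\mathbb P^N$.

Choose a finite set $S$ of places, containing the archimedean ones, outside which a fixed Weierstrass equation of $E$ is integral with good reduction and the closure of $A$ in $\mathbb P^N$ is an abelian scheme. Over any finite extension of $k$, reduction modulo an ideal $\mathfrak b$ prime to $S$ is then a homomorphism on $E$ and on $A$. It commutes with the elements of $\Lambda$, because these extend to the abelian schemes.

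We write $y\in X\bmod\mathfrak b$ if, for each prime power $\mathfrak p^t$ dividing $\mathfrak b$, all the $f_i$ vanish modulo $\mathfrak p^t$ at $\mathfrak p$-primitive coordinates of $y$. This depends only on $y$ modulo $\mathfrak b$.

**Lemma 2.1.** *There is $c_1>0$ with the following property. If $L/k$ is finite, $y\in A(L)\setminus X(L)$, and $y\in X\bmod\mathfrak b$, then*
$$\deg\mathfrak b\le c_1\bigl(\hat h_A(y)+1\bigr).$$

*Proof.* Choose $f=f_i$ with $f(y)\neq0$, and let $e$ be its degree. Write $\|y\|_w$ for the maximum of the absolute values of the coordinates. The product formula gives
$$\sum_w\frac{[L_w:\mathbb Q_w]}{[L:\mathbb Q]}\log\frac{\|y\|_w^e}{|f(y)|_w}=e\,h(y).$$
The terms at finite places are nonnegative, and their sum is at least $\deg\mathfrak b$. The sum of the archimedean terms is bounded below in terms of $f$ alone. Finally, $h=\hat h_A+O(1)$ on $A(\bar k)$. ∎

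The next proposition is the key step.

**Proposition 2.2.** *For every $\delta>0$ there are integers $M$ and $n_0$ with the following property. Let $n\ge n_0$, let $j\in\Lambda$, and let $\mathfrak a\subset\mathcal O_k$ be a nonzero ideal prime to $S$ and to $M!$. Suppose that*
$$\deg\mathfrak a\ge\delta n^2,\qquad nP\equiv O\bmod\mathfrak a,\qquad jP\in X\bmod\mathfrak a.$$
*Then there are an integer $m$ with $1\le m\le M$ and an element $c\in\Lambda$ such that $(mj-nc)P$ lies on the subvariety $[m]X$.*

*Proof.* The function $\|b\|=\hat h_A(bP)^{1/2}$ extends to a seminorm on $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R$. Define $\varepsilon>0$ by $c_1\varepsilon^2=\delta/2$. Cover a bounded fundamental domain for $\Lambda$ in $\Lambda_{\mathbb R}$ by $M$ sets of diameter at most $\varepsilon$, and take $n_0>M/\varepsilon$.

Apply the pigeonhole principle to the classes of $ij/n$ modulo $\Lambda$, for $0\le i\le M$. We obtain $1\le m\le M$ and $c\in\Lambda$ with $\|mj/n-c\|\le\varepsilon$. Thus $b=mj-nc$ satisfies
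$$\hat h_A(bP)\le\varepsilon^2n^2.$$

Choose $R\in E(\bar k)$ with $mR=P$, and put $L=k(R,E[m])$. For $T\in E[m]$ define
$$y_T=jP-c(nR-T)\in A(L).$$
Then $my_T=bP$, so
$$\hat h_A(y_T)\le\varepsilon^2n^2/m^2.\tag{1}$$
It suffices to show that some $y_T$ lies on $X$.

Let $\mathfrak p^t$ exactly divide $\mathfrak a\mathcal O_L$, with $t\geq1$. Since $m(nR)=nP\equiv O\bmod\mathfrak p^t$, the reduction of $nR$ is an $m$-torsion point over the local ring $\mathcal O_L/\mathfrak p^t$. Since $\mathfrak p\nmid m$, the $m$-torsion group scheme over $\mathcal O_{L,\mathfrak p}$ is finite étale. It is constant, because $E[m]\subset E(L)$. Hence there is a unique $T\in E[m]$ with $nR\equiv T\bmod\mathfrak p^t$. For this $T$ we have $y_T\equiv jP\bmod\mathfrak p^t$.

Grouping the prime powers according to $T$ gives a factorization
$$\mathfrak a\mathcal O_L=\prod_{T\in E[m]}\mathfrak b_T,\qquad y_T\in X\bmod\mathfrak b_T.$$
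Suppose that none of the $m^2$ points $y_T$ lies on $X$. Lemma 2.1 and (1) give
$$\delta n^2\le\sum_T\deg\mathfrak b_T\le c_1m^2\Bigl(\frac{\varepsilon^2n^2}{m^2}+1\Bigr)\le c_1(\varepsilon^2n^2+M^2)<\delta n^2.$$
This is a contradiction. ∎

We now produce the moduli.

**Lemma 2.3.** *There is $\delta>0$, depending only on $E$ and $P$, with the following property. For every finite set $S'\supset S$ and all $n$ sufficiently large in terms of $S'$, there is an ideal $\mathfrak a_n$ prime to $S'$ with*
$$nP\equiv O\bmod\mathfrak a_n,\qquad\deg\mathfrak a_n\ge\delta n^2.$$
*If the abc conjecture holds for $k$, one can take $\mathfrak a_n$ squarefree.*

*Proof.* Let $\xi$ be the first Weierstrass coordinate. Normalize the canonical height by $h(\xi(Q))=2\hat h(Q)+O(1)$, and put $\delta=\hat h(P)/2$.

The prime-to-$S'$ part of the denominator of $\xi(nP)$ is $\mathfrak d_n^2$, where $\mathfrak d_n$ is the largest modulus prime to $S'$ for which $nP\equiv O$. Siegel's theorem [Si, Theorem IX.3.1] says that, for each fixed place $v$,
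$$\log^+|\xi(Q)|_v=o(\hat h(Q))\qquad\text{as }\hat h(Q)\to\infty\text{ in }E(k).$$
Hence $\deg\mathfrak d_n=(1+o(1))n^2\hat h(P)$, and we may take $\mathfrak a_n=\mathfrak d_n$.

For the last assertion we use Elkies's argument [El]. The abc conjecture for $k$ states that, for every $\eta>0$ and all $\alpha\in k\setminus\{0,1\}$,
$$\sum_{\mathfrak p:\ \alpha\bmod\mathfrak p\,\in\{0,1,\infty\}}\deg\mathfrak p\ \ge\ (1-\eta)h(\alpha)-O_\eta(1).$$
Belyi's construction gives a finite map $\beta:E\to\mathbb P^1$ over $k$, unramified outside $\{0,1,\infty\}$, with $\beta(O)\in\{0,1,\infty\}$. Let $e=\deg\beta$. By Riemann–Hurwitz, the reduced preimage of $\{0,1,\infty\}$ is $(O)+\Delta$ with $\deg\Delta=e-1$.

Take $Q=nP$ and $\alpha=\beta(Q)$. Then $h(\alpha)=(e+o(1))\hat h(Q)$. The primes at which $Q$ meets $\Delta$ contribute at most $h_\Delta(Q)+O(1)=(e-1+o(1))\hat h(Q)$ to the sum. Outside a fixed finite set, all other primes in the sum divide $\mathfrak d_n$. Since $\eta$ is arbitrary, the radical of $\mathfrak d_n$ has degree at least $(1-o(1))n^2\hat h(P)$. Take $\mathfrak a_n$ to be this radical. ∎

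## 3. Proof of Theorem 2

We use Faltings's theorem [Fa] in the following form. If $Y\subset A$ is closed, then $Y(k)$ is a finite union of sets $z+A'(k)$, where $z\in A(k)$, $A'$ is an abelian subvariety over $k$, and $z+A'\subset Y$.

By Poincaré reducibility, abelian subvarieties of $A$ again satisfy the hypothesis of Theorem 2. We argue by induction on $\dim A$, treating the local and residual versions together.

If $A(k)$ is finite, then $x\in A(k)$. This point lies on $X$ modulo infinitely many primes, so it lies on $X$. The case $X=A$ is also trivial. We may therefore assume that $A(k)$ is infinite and $X\ne A$.

Choose $P\in E(k)$ of infinite order. Since $E$ has small rank, $\operatorname{End}_k(E)P$ has finite index in $E(k)$. Hence $\Lambda P$ has finite index in $A(k)$. After translating $x$ and $X$ by a point of $A(k)$, we may assume that $x$ belongs to the closure $\overline{\Lambda P}$. Enlarge $S$ so that the local (or residual) condition on $x$ holds at every place outside $S$.

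Take $\delta$ from Lemma 2.3, and then $M$ from Proposition 2.2. Let $S'$ consist of $S$ and the places dividing $M!$. For large $n$, let $\mathfrak a_n$ be given by Lemma 2.3, taken squarefree in the residual version.

Choose $j_n\in\Lambda$ with $x-j_nP\in n\overline{\Lambda P}$. Every element of $n\Lambda P=\Lambda(nP)$ vanishes modulo $\mathfrak a_n$. By continuity, $x\equiv j_nP\bmod\mathfrak a_n$. Therefore $j_nP\in X\bmod\mathfrak a_n$.

Proposition 2.2 now gives $1\le m_n\le M$ and $c_n\in\Lambda$ such that
$$z_n:=(m_nj_n-nc_n)P\in([m_n]X)(k).$$
By construction, $z_n-m_nx\in n\widehat{A(k)}$. Let $n$ run through the factorials, and pass to a subsequence on which $m_n=m$ is constant. Then $z_n\to mx$, so $mx$ lies in the closure of $([m]X)(k)$.

We have $\dim[m]X=\dim X<\dim A$. By Faltings's theorem,
$$mx\in z+\widehat{A'(k)}$$
for some $z\in A(k)$ and some abelian subvariety $A'\neq A$.

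Put $G=A(k)/A'(k)$. Since $\widehat{\mathbb Z}$ is flat over $\mathbb Z$, we have $\widehat G=\widehat{A(k)}/\widehat{A'(k)}$. The group $\widehat G/G=G\otimes(\widehat{\mathbb Z}/\mathbb Z)$ is torsion-free, because $\widehat{\mathbb Z}/\mathbb Z$ is a $\mathbb Q$-vector space. The image of $x$ in $\widehat G/G$ is killed by $m$, so it is zero. Thus
$$x=z'+x',\qquad z'\in A(k),\quad x'\in\widehat{A'(k)}.$$

The element $x'$ lies locally (or residually) on $X'=(X-z')\cap A'$. By induction it lies in the closure of $X'(k)$. Hence $x$ lies in the closure of $X(k)$. ∎

## 4. Proof of Theorem 1, and examples

The following lemma is essentially contained in [St, §3]. We include the argument because the countability assertion is needed in §5.

**Lemma 4.1.** *Let $A$ be an abelian variety over a number field $L$, and let $Z\subset A(L)$ be finite. There is a countable family of sets of good places of $L$, each of positive natural density, with the following property. For every $x\in\widehat{A(L)}\setminus Z$, some set $\mathcal T$ in the family satisfies $\bar x_w\ne\bar z_w$ for all $w\in\mathcal T$ and all $z\in Z$.*

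*Proof.* If $x\in A(L)$, a cofinite set of places works. Otherwise every $x-z$ has infinite order, since the torsion of $\widehat{A(L)}$ lies in $A(L)$.

Put $L_N=L(A[N])$. By [St, Lemma 3.1], a consequence of Serre's theorem on homotheties, a single integer $m_0\geq 1$ kills $H^1(L_N/L,A[N])$ for all $N$. Choose $N$ such that every $m_0(x-z)$ has order greater than $\#Z$ in $A(L)/NA(L)$.

By inflation–restriction, the Kummer homomorphism $\operatorname{Gal}(\bar L/L_N)\to A[N]$ attached to $x-z$ has order greater than $\#Z$. Its kernel therefore has index greater than $\#Z$, so these $\#Z$ kernels do not cover $\operatorname{Gal}(\bar L/L_N)$.

Chebotarev's theorem gives a positive density set of good places $w\nmid N$, split completely in $L_N$, with $x_w-z\notin NA(L_w)$ for all $z\in Z$. The kernel of reduction at such a place is $N$-divisible, so $\bar x_w\neq\bar z_w$. The set of places can be chosen to depend only on $N$ and on $x$ modulo $N$. ∎

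*Proof of Theorem 1.* Let $\psi:J\to E^2$ be a surjective homomorphism.

**(a) and (c).** Since $C$ generates $J$, the image $Y=\psi(C)$ lies in no translate of a proper abelian subvariety of $E^2$. Thus $Y$ is one-dimensional, and $Y(k)$ is finite by Faltings's theorem. Theorem 2 gives $\psi(x)=y$ for some $y\in Y(k)$. So $x$ lies residually on the finite scheme $Z=C\cap\psi^{-1}(y)$.

Choose a finite extension $L/k$ over which all points of $Z$ are defined. By Lemma 4.1, $x\in Z(L)$ inside $\widehat{J(L)}$. The finitely generated group $J(L)/J(k)$ injects into its completion, so $J(L)\cap\widehat{J(k)}=J(k)$. Hence $x\in C(k)$.

For the statement about moduli, fix a finite set $S$ containing the bad places. For $\mathfrak a$ prime to $S$, consider the closed set of $x\in\widehat{J(k)}$ that lie on $C$ modulo $\mathfrak a$. These sets decrease as $\mathfrak a$ becomes more divisible. If all of them were nonempty, compactness would give an $x$ lying locally on $C$, and hence a rational point. The same argument with squarefree $\mathfrak a$ proves the residual version.

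**(b).** We use two results of Stoll.

* If $Ш(E)_{\rm div}=0$, then $E(\mathbb A_k)^{\rm Br}_\bullet$ is the image of $\widehat{E(k)}$ [St, Corollaries 6.2 and 7.3].
* If $Z\subset C$ is finite and $(p_v)\in C(\mathbb A_k)^{\rm Br}_\bullet$ has $p_v\in Z(k_v)$ for a set of places of density one, then $(p_v)\in Z(k)$ [St, Theorem 8.2 and Corollary 7.3].

Choose a $k$-rational divisor $D$ on $C$ of degree $e>0$. Define $\phi:C\to E^2$ by $\phi(p)=\psi([ep-D])$. As before, $Y=\phi(C)$ is one-dimensional and $Y(k)$ is finite.

Let $(p_v)\in C(\mathbb A_k)^{\rm Br}_\bullet$. Apply functoriality of the Brauer–Manin set and the first result to both coordinates of $\phi$. This gives $x\in\widehat{E^2(k)}$ with $x_v=\phi(p_v)$ for all finite $v$. By Theorem 2, $x\in Y(k)$. The second result, applied to $Z=\phi^{-1}(x)$, gives $(p_v)\in C(k)$. ∎

### Examples

For $a\in\mathbb Q\setminus\{-1,3\}$ and $d\in\mathbb Q^\times$, consider
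$$C_{a,d}:\ dy^2=t^6+at^4+at^2+1,\qquad E_{a,d}:\ dy^2=u^3+au^2+au+1.$$
The maps $(t,y)\mapsto(t^2,y)$ and $(t,y)\mapsto(t^{-2},yt^{-3})$ pull back $du/y$ to $2t\,dt/y$ and $-2\,dt/y$. These differentials are independent, so the Jacobian of $C_{a,d}$ is isogenous to $E_{a,d}^2$.

For instance, $E_{0,2}$ is isomorphic to $y^2=u^3+8$, which has conductor $576$ and analytic rank one by Cremona's tables. So (BM) holds unconditionally for
$$2y^2=t^6+1.$$
This curve has the rational points $(\pm1,\pm1)$. Its Jacobian has rank equal to the genus and has no nonzero quotient of rank zero.

### Consequences of recent preprints

The following two remarks depend on the preprints cited. They are not used elsewhere in this paper.

**Quadratic twists.** Let $C:y^2=f(t)$ be a hyperelliptic curve over $\mathbb Q$ whose Jacobian has a factor $E^2$, with $E$ of any rank. The Jacobian of the twist $C_d$ has the factor $E_d^2$. Smith [Sm] proves that $E_d$ has $2^\infty$-Selmer corank at most one for 100% of $d$. So Theorem 1(a) applies to 100% of the twists.

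The result announced in [O1] says that analytic ranks zero and one each have density $1/2$. Granting it, (BM) holds for 100% of the twists. In genus two, the rank zero criterion covers only 50%. An example in which every twist has rational points is $f=(t^2+1)(t^2-4)(4t^2-1)$.

**The section conjecture.** The preprint [O2] announces Grothendieck's section conjecture for every curve of genus at least two whose finite descent set equals $C(k)$. That set is contained in the Brauer–Manin set [St]. Granting [O2], the section conjecture therefore holds for the curves of Theorem 1(b).

## 5. Proof of Theorem 3

Put $Z=\emptyset$ in Poonen's model and $Z=C(k)$ in the conditioned model. Let $\bar Z_v$ be the reduction of $Z$ at $v$.

### A union bound on a quotient

Let $L/k$ be finite, and let $\psi:J_L\to A$ be a surjective homomorphism with $d=\dim A\ge1$. Suppose $A(L)$ is generated by $r\geq1$ elements. Fix a large constant $q_0$. Call a finite set $W$ of places of $L$ *admissible* if its members $w$ lie over distinct good places $v$ of $k$ and satisfy $q_w=q_v\ge q_0$.

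Let $e(W)$ be the exponent of the image of $A(L)$ in $\prod_{w\in W}A(\mathbb F_w)$. Put
$$\mu(W)=\#W\quad\text{if }d=1,\qquad\qquad\mu(W)=\sum_{w\in W}\log q_w\quad\text{if }d\ge2.$$
In both cases $\mu(W)\geq\#W$. Let $\mathcal E(W)$ be the event that some $x\in\widehat{J(k)}$ satisfies $\bar x_v\in\mathcal C_v\setminus\bar Z_v$ for all $v$ below $W$.

**Lemma 5.1.** *If $q_0$ is large enough, there is $c_2>0$ such that every admissible $W$ satisfies*
$$\Pr\mathcal E(W)\le\exp\bigl(r\log e(W)-c_2\mu(W)\bigr).$$

*Proof.* Choose a homomorphism $\psi':A\to J_L$ with $\psi\psi'=[N]$ for some $N\geq1$. Let $w\in W$ and $q=q_w$. The image of $J(\mathbb F_w)\to A(\mathbb F_w)$ contains $NA(\mathbb F_w)$, so it has index at most $N^{2d}$. By the Weil bounds, every fibre has at most $\kappa q^{g-d}$ elements, for a constant $\kappa$.

The set $\mathcal C_v\setminus\bar Z_v$ is obtained by at most $2q$ draws without replacement, each from at least $q^g/2$ remaining points. So it misses a given fibre with probability at least
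$$(1-2\kappa q^{-d})^{2q}.$$
For large $q$, it therefore meets that fibre with probability at most $1-\exp(-8\kappa)$ if $d=1$, and at most $4\kappa/q\le q^{-1/2}$ if $d\ge2$.

The tuple $(\psi(\bar x_w))_{w\in W}$ lies in the image of $A(L)$, which has at most $e(W)^r$ elements. Independence and the union bound finish the proof. ∎

For the first assertion of Theorem 3, it now suffices to find admissible sets for which this bound is arbitrarily small. Let $\pi(y)$ count the primes up to $y$. We repeatedly use the elementary estimate
$$\log\operatorname{lcm}\{n\le H:\ n\text{ is }y\text{-smooth}\}\le\pi(y)\log H.\tag{2}$$

### Case 1

Take $L=k$. Let $W$ consist of the places with $q_0\le q_v\le B$ for which $\#A(\mathbb F_v)$ is $B^u$-smooth. Since $\#A(\mathbb F_v)\le(4B)^d$, estimate (2) gives $\log e(W)=O(B^u)$. By hypothesis, $\#W/B^u$ is unbounded as $B\to\infty$. Lemma 5.1 gives the result.

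### Case 2, in both models

Choose $L$ over which the quotient $A=E_1\times E_2$ and all endomorphisms of the $E_i$ are defined.

Fix $K>1$. We claim that the density of the places $w$ for which $\#E_i(\mathbb F_w)$ has no prime factor in $(K,K']$ tends to zero as $K'\to\infty$.

By the open image theorems [Se, §§4.4–4.5], the Galois image on the torsion of $E_i$ is open in $\mathrm{GL}_2(\widehat{\mathbb Z})$, or in $(\operatorname{End}E_i\otimes\widehat{\mathbb Z})^\times$ in the CM case. By Chebotarev's theorem, the conditions $\ell\mid\#E_i(\mathbb F_w)$ are therefore independent for distinct large primes $\ell$. In the non-CM case, each has density
$$\frac{\ell^2-2}{(\ell-1)^2(\ell+1)}\ge\frac1\ell.$$
In the CM case, the density is at least $1/(\ell-1)$ when $\ell$ splits in the CM field. In both cases the sum of the densities diverges. This proves the claim.

Now let $\mathcal T$ be any set of places of $L$ of density $\theta>0$. Choose $K'$ so that the exceptional sets in the claim, for $i=1,2$, both have density less than $\theta/4$. For large $B$, at least $\theta B/(3\log B)$ places $w\in\mathcal T$ have degree one over $\mathbb Q$, satisfy $\sqrt B\le q_w\le B$, and lie in neither exceptional set. Keep one of them above each rational prime that occurs. This gives an admissible $W\subset\mathcal T$ with
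$$\mu(W)\ge\frac{\theta B}{6[L:\mathbb Q]}.$$

For $w\in W$, each $\#E_i(\mathbb F_w)$ is at most $4B$ and has a prime factor in $(K,K']$. So it is $(4B/K)$-smooth once $4B/K\ge K'$. By (2) and the prime number theorem, for large $B$,
$$\log e(W)\le\pi(4B/K)\log(4B)\le5B/K.$$
If $K$ was chosen large enough in terms of $\theta$, $r$, $c_2$ and $L$, Lemma 5.1 shows that $\Pr\mathcal E(W)\to0$ as $B\to\infty$. This proves the first assertion in case 2.

The argument also shows that, for each fixed $\mathcal T$ of positive density, the following event has probability zero: some $x\in\widehat{J(k)}$ has $\bar x_v\in\mathcal C_v\setminus\bar Z_v$ for all good $v$ below $\mathcal T$. Apply this to the countably many sets given by Lemma 4.1 for $J_L$ and $Z=C(k)$, and to their cofinite subsets. An element $x\notin C(k)$ with $\bar x_v\in\mathcal C_v$ for almost all $v$ would realize one of these null events. This proves the last assertion of Theorem 3.

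### Case 3

We need the following form of a classical fact about supersingular reduction.

**Lemma 5.2.** *Let $A'/\mathbb Q$ be an abelian variety that is geometrically of CM type. Then $p+1$ kills $A'(\mathbb F_p)$ for a set of primes $p$ of positive density.*

*Proof.* Put $V=H_1(A'(\mathbb C),\mathbb Q)$ and $D=\operatorname{End}(A'_{\bar{\mathbb Q}})\otimes\mathbb Q$, and let $F$ be the centre of $D$. The CM hypothesis gives $D=\prod M_{n_i}(F_i)$ and $V=\bigoplus F_i^{n_i}$ for CM fields $F_i$. So $D$ and $F$ are each other's commutants in $\operatorname{End}(V)$. In particular, the complex structure $I$ on $V_{\mathbb R}$ lies in $F_{\mathbb R}$.

Let $\dagger$ be the Rosati involution of a polarization defined over $\mathbb Q$. Then $I^\dagger=-I$. Complex conjugation $\tau$ acts on $V$, normalizes $F$, and satisfies $\tau I\tau=-I$. Hence the semisimple subalgebra
$$F'=\{t\in F:\ \tau t\tau=t^\dagger\}$$
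has $I\in F'_{\mathbb R}$. Every endomorphism of $V$ commuting with $F'$ commutes with $I$, and so lies in $D$. The double centralizer theorem gives $F'=F$.

Let $k'/\mathbb Q$ be a finite Galois extension over which all endomorphisms of $A'$ are defined. Fix a prime $\ell$, with cyclotomic character $\chi$. An element $\sigma\in\operatorname{Gal}(\bar{\mathbb Q}/k')$ commutes with $D$, so it acts on $V\otimes\mathbb Q_\ell$ as some $t\in F\otimes\mathbb Q_\ell$. The Weil pairing gives $tt^\dagger=\chi(\sigma)$. Thus $(\sigma\tau)^2$ acts as
$$t\tau t\tau=tt^\dagger=-\chi(\sigma\tau).$$

By Chebotarev's theorem, a positive density set of good primes $p\neq\ell$ have a Frobenius element of the form $\sigma\tau$. At these primes the Frobenius endomorphism has square $[-p]$. It fixes $A'(\mathbb F_p)$ pointwise, so $p+1$ kills this group. ∎

The sum of all CM abelian subvarieties of $J_{\bar k}$ is nonzero and Galois stable. So $J$ has a nonzero quotient $A$ over $k$ that is geometrically of CM type. Apply Lemma 5.2 to $A'=\operatorname{Res}_{k/\mathbb Q}A$. Since $A'(\mathbb F_p)=\prod_{v\mid p}A(\mathbb F_v)$ for almost all $p$, we obtain a positive density set $\mathcal P$ of primes $p$ such that $p+1$ kills $A(\mathbb F_v)$ for all $v\mid p$.

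We now follow an argument of Erdős [Er]. Let $0<\eta<1/2$. If $p\le B$ and $p+1$ is not $B^{1-\eta}$-smooth, then $p=a\ell-1$ with $\ell$ prime and $a\le2B^\eta$. For each $a$, the upper bound sieve for prime pairs [HR, Theorem 3.12] bounds the number of such $p$ by $O(B/(\varphi(a)\log^2B))$. Summing over $a$ gives $O(\eta B/\log B)$ for large $B$, with an absolute implied constant.

Fix $\eta$ small compared with the density of $\mathcal P$. Then $\gg B/\log B$ primes $p\in\mathcal P\cap[q_0,B]$ have $p+1$ being $B^{1-\eta}$-smooth. Take $L=k$, and let $W$ contain one place above each such prime. Then $\mu(W)\gg B/\log B$, while (2) gives $\log e(W)=O(B^{1-\eta})$. Lemma 5.1 gives the result.

### Case 4

Take $L=k$, and let $A$ be the elliptic quotient. If $A$ has rank zero, then $e(W)$ is bounded and any sufficiently large admissible $W$ works.

Otherwise write $A(k)=\mathbb ZP\oplus A(k)_{\rm tors}$. By the theorem of Silverman and Cheon–Hahn [CH], every sufficiently large integer is the order of $P$ modulo some good place. Let $n$ be the product of the first $s$ primes, and choose one such place for each sufficiently large divisor of $n$. After discarding a bounded number of places, we obtain an admissible $W$ with $\#W\ge2^s-O(1)$.

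The exponent $e(W)$ divides $n\cdot\#A(k)_{\rm tors}$, so $\log e(W)=O(s\log s)$. Letting $s\to\infty$ in Lemma 5.1 completes the proof of Theorem 3. ∎
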